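# A short proof of Joyce's moduli theorem for special Lagrangians with conical singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joyce proved that the moduli space of compact special Lagrangian submanifolds with prescribed conical singularities is locally the zero set of a smooth map between two explicit finite-dimensional spaces. We give a short proof from textbook results. It does not use Lockhart–McOwen theory, weighted Sobolev spaces, or Joyce's regularity and neighbourhood theorems. It also gives an intrinsic description of the obstruction space and the version for families.

## 1. Introduction

### The theorem

Let $(M,J,\omega,\Omega)$ be an almost Calabi–Yau $m$-fold, $m\ge3$. This is a compact Kähler manifold, with metric $g$, carrying a nowhere vanishing holomorphic $m$-form $\Omega$. Let $\omega_0,\Omega_0$ be the standard forms on $\mathbb C^m$. There is a unique function $\psi>0$ such that each $x\in M$ admits linear isomorphisms $\upsilon:\mathbb C^m\to T_xM$ with
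$$\upsilon^*\omega=\omega_0,\qquad \upsilon^*\Omega=\psi(x)^m\Omega_0.$$
We call these *frames*. They form a principal $SU(m)$-bundle. An $m$-dimensional submanifold is *special Lagrangian* (SL) if $\omega$ and $\operatorname{Im}\Omega$ vanish on it. We orient it by $\operatorname{Re}\Omega$.

Let $C\subset\mathbb C^m$ be a closed SL cone that is singular exactly at $0$. Let $\Sigma$ be its link and $G\subset SU(m)$ its stabiliser. We identify $C'=C\setminus0$ with $\mathbb R\times\Sigma$ by $(t,\sigma)\mapsto r\sigma$, where $r=e^t$, and use the cylindrical metric $h=dt^2+g_\Sigma$. With Laplacians taken nonpositive, put
$$L=r^2\Delta_C=\partial_t^2+(m-2)\partial_t+\Delta_\Sigma .$$
Let $\mathcal D$ be the set of degrees of nonzero homogeneous harmonic functions on $C'$. It is discrete and misses $(2-m,0)$. Let $N(C)$ be the dimension of the span of those with degree in $[0,2]$. The *stability index* is
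$$\operatorname{s-ind}(C)=N(C)-b^0(\Sigma)-2m-(m^2-1-\dim G).$$
A rate $\mu\in(2,3)$ is *admissible* if $(2,\mu]\cap\mathcal D=\emptyset$.

Let $X\subset M$ be compact, and suppose $X'=X\setminus\{x_1,\dots,x_n\}$ is an SL submanifold. We say $X$ has a *conical singularity* at $x_i$, with cone $C_i$ and admissible rate $\mu_i$, if the following holds. In Darboux coordinates centred at $x_i$ whose derivative is a frame, a punctured neighbourhood of $x_i$ in $X$ is the image of an embedding $\phi_i$ of $\{r<r_0\}\subset C_i'$ with
$$|\phi_i-\mathrm{id}|+|d(\phi_i-\mathrm{id})|_h=O(r^{\mu_i-1}).\tag{1}$$

The moduli space $\mathcal M_X$ consists of all such $\hat X$ with the same cones that admit a homeomorphism $X\to\hat X$ which matches the singular points, is a diffeomorphism elsewhere, and is isotopic to the inclusion. Its topology is recalled in §2.4.

**Theorem** (Joyce [9, Theorem 6.10]). *Let $I$ be the image of $H^1_c(X';\mathbb R)$ in $H^1(X';\mathbb R)$. There are*

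- *a natural vector space $O$ of dimension $\sum_i\operatorname{s-ind}(C_i)$,*
- *an open neighbourhood $U$ of $0$ in $I$ and a smooth map $\Phi:U\to O$ with $\Phi(0)=0$,*
- *a homeomorphism $\Xi$ from $\Phi^{-1}(0)$ onto an open neighbourhood of $X$ in $\mathcal M_X$, with $\Xi(0)=X$.*

### Previous proofs

The smooth case is due to McLean [13]. Joyce's proof depends on his earlier paper [8], which depends in turn on the Fredholm and change-of-index theorems of Lockhart and McOwen [10].

The most streamlined treatment I know is Pacini's [14], which also covers asymptotically conical ends. As he explains, it rests on "three rather delicate and technical ingredients": Lagrangian neighbourhood theorems, Joyce's regularity results, and the theory of weighted Sobolev spaces and elliptic operators on conifolds. The recent work of Dimler and Gaia [5], on a related problem with boundary, also uses the Fredholm theory of conical operators.

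### What is new

The contribution is a proof that quotes none of these three ingredients. There are three simplifications.

1. **One formula replaces the nonlinear estimates.** Near a singular point the equation has an exact normal form (Lemma 1). Smoothness of the deformation map, higher regularity and improvement of the rate are all deduced from it.
2. **An isomorphism replaces the index theory.** We solve the linearised equation by the maximum principle, allowing slight growth at the singular points. On the resulting space $E$ the problem is unobstructed, as in McLean's theorem.
3. **The obstructions are counted locally.** They are the asymptotic terms in $E$ that do not come from moving the cones or adding constants. Their number is the dimension of a kernel on a cylinder (Lemma 4).

The third point realises a description that Joyce sketched in [9, §6.5], where he says he "did not find it helpful in actually writing down a proof". Unlike the proof in [9], ours does not need $X'$ to be connected.

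The geometric set-up, including the use of rigid motions to absorb low modes, is Joyce's. The formula in §2.1 is a case of Weinstein's construction from a Lagrangian foliation [15]. Separation of variables on minimal cones goes back to Caffarelli, Hardt and Simon [3], and the kernel bound in Lemma 4 is also used in [4]. Enlarging a weighted space by finitely many asymptotic terms is a familiar device [1, 11].

### Tools

From [8, 9] we take only definitions. We use the following standard results.

- Darboux's theorem and Moser's argument [12].
- The inverse function theorem and the Fredholm alternative.
- The maximum principle, solvability of the Dirichlet problem on compact domains, interior Schauder estimates, and smoothness of $C^2$ solutions of smooth elliptic equations [6].
- The Cordes–Nirenberg estimate [2]. For $0<\beta<1$ there is $\epsilon(m,\beta)>0$ such that, if $|a^{ij}-\delta^{ij}|\le\epsilon$ on $B_1\subset\mathbb R^m$, then every smooth $v$ satisfies
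$$\|v\|_{C^{1,\beta}(B_{1/2})}\le K(m,\beta)\big(\sup_{B_1}|v|+\sup_{B_1}|a^{ij}\partial_{ij}v|\big).$$

Fix $\beta\in(0,1)$. All norms and covariant derivatives of tensors refer to the cylindrical metric $h$. We write $C^k_\gamma=r^\gamma C^k$ and $C^{k,\beta}_\gamma=r^\gamma C^{k,\beta}$, where $C^k$ and $C^{k,\beta}$ carry the usual uniform norms. We drop the index $i$ when working near one singular point.

## 2. The chart

The topology of $\mathcal M_X$ is defined by charts, so we first construct one.

### 2.1 The cone

Define $\mathsf n:TC'\to\mathbb C^m$ by $\mathsf n(x,v)=x+iv$. Since $C'$ is Lagrangian,
$$\mathsf n^*\omega_0=-d\Lambda,\qquad \Lambda=\langle v,dx\rangle-\tfrac12\omega_0(v,dv),$$
and $\Lambda$ vanishes on the fibres. So $\Lambda$ is the pullback of the tautological form by a fibre-preserving map $\kappa:TC'\to T^*C'$, and $\kappa(x,v)$ is $\langle v,\cdot\rangle$ plus a term quadratic in $v$.

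Under dilations, $\mathsf n$ has degree 1 and $\Lambda$ has degree 2. As $\Sigma$ is compact, $\Psi_C=\mathsf n\circ\kappa^{-1}$ is a symplectic embedding of some set $\{|y|<\epsilon_0r^2\}\subset T^*C'$, and
$$\Psi_C(t,\sigma,y)=r\,\Psi_C(0,\sigma,r^{-2}y).\tag{2}$$

### 2.2 A neighbourhood of $X'$

By (1) and (2), the base component of $\Psi_C^{-1}\circ\phi$ is within $O(r^{\mu-2})$ of the identity in $C^1$. It is therefore a diffeomorphism between neighbourhoods of the end $r=0$. The fibre component is $O(r^\mu)$ in $C^1$. Hence, near $x_i$, $X'$ is the image under $\Psi_C$ of the graph of a smooth 1-form $\eta\in C^1_\mu$. This form is closed because $X'$ is Lagrangian.

Use this graph to identify an end $S_i\subset X'$ with $\{r<r_0\}\subset C_i'$, for small $r_0$. Extend the metric $h$ and the positive functions $r$ and $r^\mu$ over $X'$, where $r^\mu$ means $r^{\mu_i}$ on $S_i$.

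Over the ends put $\Psi(y)=\Psi_C(y+\eta)$. This map is symplectic and is the identity on the zero section. We extend it over $X'$ by the usual proof of Weinstein's theorem.

The fibres of $\Psi$ define a Lagrangian complement to $TX'$ over the ends. Such complements form an affine space, so after shrinking the ends this one extends over $X'$, and $\omega$ identifies it with $T^*X'$. Extend $\Psi$ to a tubular neighbourhood map with this derivative. Then $\Psi^*\omega-\omega_{\rm can}$ vanishes at points of the zero section and identically over the ends. So does the primitive obtained by integrating along rays in the fibres. Moser's flow therefore makes $\Psi$ symplectic without changing it on the zero section or over the ends.

The complement of the ends is compact. So for small $\epsilon_1$ we obtain a symplectic embedding
$$\Psi:\{y\in T^*X':|y|<\epsilon_1r^2\}\to M\setminus\{x_1,\dots,x_n\}.$$

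### 2.3 Moving the cones

Choose a complement $\mathfrak m_i$ to $\mathfrak g_i=\operatorname{Lie}G_i$ in $\mathfrak{su}(m)$, and set
$$W=\bigoplus_i(\mathbb C^m\oplus\mathfrak m_i).$$
In the Darboux coordinates at $x_i$, choose a smooth field of frames $B_i(a)\in Sp(2m,\mathbb R)$ with $B_i(0)=1$.

For small $e=(a_i,\xi_i)_i\in W$, the affine symplectic map $z\mapsto a_i+B_i(a_i)\exp(\xi_i)z$ is close to the identity. So it is the time-one flow of a polynomial Hamiltonian of degree at most 2, which vanishes at $0$, depends smoothly on $e$, and is zero for $e=0$. Multiply these polynomials by fixed cutoffs supported close to the $x_i$, and let $\varphi_e$ be the time-one flow of their sum. For small $e$ it equals the affine map near $x_i$. Hence
$$(\varphi_e^*\Omega)_{x_i}=\psi(a_i)^m\,\Omega_0.\tag{3}$$

The vector field $V=\frac{d}{ds}\varphi_{se}|_{s=0}$ has a Hamiltonian $H_e$ that is linear in $e$. Our convention is $dH_e=-\omega(V,\cdot)$. Near $x_i$, $H_e$ is the polynomial vanishing at $0$ that generates
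$$z\mapsto a_i+\big(dB_i|_0(a_i)+\xi_i\big)z.\tag{4}$$

### 2.4 The topology

Let $e$ be small, and let $\alpha\in C^1_\mu$ be a smooth closed 1-form with $|\alpha|<\epsilon_1r^2$. Put
$$\iota_{e,\alpha}=\varphi_e\circ\Psi\circ\alpha:X'\to M.$$
The closure $X_{e,\alpha}$ of its image is Lagrangian, satisfies (1) with the cones $C_i$, and is isotopic to $X$ through the maps $\iota_{se,s\alpha}$. Its singular points determine the $a_i$. Its tangent cones then determine the $\xi_i$, because $\mathfrak m_i\to SU(m)/G_i$ is injective near $0$. So $X_{e,\alpha}$ determines $e$, and hence $\alpha$.

The maps $\varphi_e\circ\Psi$ have the properties required of a chart in [9, §5]. By [9, Definitions 5.4 and 5.6], the special Lagrangian $X_{e,\alpha}$ form an open neighbourhood of $X$ in $\mathcal M_X$, topologised by $|e|+\|\alpha\|_{C^1_\mu}$.

Joyce measures forms with $g$, so he calls this norm $C^1_{\mu-1}$. The two norms are equivalent by Lemma 2(a). He also allows all derivatives to be used, which makes no difference near $X$ by Lemma 2(b).

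## 3. The equation

Put $\mathrm{vol}=r^{m-2}dV_h$. Define $F$, $\operatorname{div}$ and $P$ by
$$F(e,\alpha)\,\mathrm{vol}=\iota_{e,\alpha}^*\operatorname{Im}\Omega,\qquad(\operatorname{div}\theta)\,\mathrm{vol}=d(\psi^m*_g\theta),\qquad Pu=\operatorname{div}du.$$
Thus $X_{e,\alpha}$ is special Lagrangian exactly when $F(e,\alpha)=0$.

We recall McLean's computation. Move an SL submanifold with velocity $V$, and let $\theta$ be the restriction of $-\omega(V,\cdot)$ to it. The normal part of $V$ is $J\theta^\sharp$, so $V\lrcorner\operatorname{Im}\Omega$ restricts to $\theta^\sharp\lrcorner\operatorname{Re}\Omega=\psi^m*\theta$. Cartan's formula gives
$$dF_0(e,\alpha)=\operatorname{div}(\alpha+dH_e).\tag{5}$$

For a 1-form $\theta$ write $D\theta=(\theta,\nabla\theta)$.

**Lemma 1 (normal form).** *On $S_i$, with $\theta=\eta+\alpha$,*
$$F(e,\alpha)=r^3p(e,r,\sigma)+b(e,r,\sigma,r^{-2}D\theta)\cdot D\theta.\tag{6}$$
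*Here $p$ and $b$ are smooth up to $r=0$, and $b(0,0,\sigma,0)\cdot D\,du=\psi(x_i)^mLu$.*

*Proof.* By (2), the map $\Psi\circ\alpha=\Psi_C\circ\theta$ and its first derivatives are $r$ times smooth functions of $\sigma$ and $j=r^{-2}D\theta$. Pulling back the smooth $m$-form $\varphi_e^*\operatorname{Im}\Omega$ gives $F=r^2f(e,r,\sigma,j)$, with $f$ smooth up to $r=0$.

Setting $r=0$ in $f$ freezes the coefficients of this $m$-form at the origin, where (3) holds. As $C$ is special Lagrangian, $f(e,0,\sigma,0)=0$. McLean's computation on $C$ gives $\partial_jf(0,0,\sigma,0)\cdot D\,du=\psi(x_i)^mLu$. Now take
$$p=r^{-1}f(e,r,\sigma,0),\qquad b=\int_0^1\partial_jf(e,r,\sigma,sj)\,ds.\qquad\square$$

**Lemma 2 (regularity).** (a) *$\eta\in C^k_\mu$ for all $k$.*

(b) *For some $\epsilon>0$, the set $\mathcal V$ of smooth solutions of $d\alpha=0$, $F(e,\alpha)=0$ with $|e|+\|\alpha\|_{C^1_\mu}<\epsilon$ is bounded in every $C^k_\mu$. The $C^1_\mu$, $C^{1,\beta}_\mu$ and $C^\infty_\mu$ topologies agree on $\mathcal V$.*

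*Proof.* Consider equations $\mathcal G(x,\partial w,\partial^2w)=0$ on a fixed ball, where $\mathcal G$ ranges over a $C^\infty$-bounded family that is uniformly elliptic at $w=0$. Smooth solutions with $\|\partial w\|_{C^1}$ small enough satisfy, for all $k\ge1$,
$$|\partial^{k+1}w(0)|\le K_k\big(\|\partial w\|_{C^1}+\|\mathcal G(\cdot,0,0)\|_{C^k}\big).\tag{7}$$
Indeed, differentiating the equation shows that $v=\partial_lw$ solves
$$a^{ij}\partial_{ij}v=-\partial_l\mathcal G(x,0,0)+\mathbf c\cdot(\partial w,\partial^2w),$$
where $a^{ij}$ and $\mathbf c$ are smooth functions of $(x,\partial w,\partial^2w)$. On a smaller ball of fixed radius, $a^{ij}$ is nearly constant. The Cordes–Nirenberg estimate then bounds $v$ in $C^{1,\beta}$ by the right side of (7). This bounds $a^{ij}$ and $\mathbf c$ in $C^{0,\beta}$, and repeated use of the Schauder estimates gives (7).

Take an $h$-ball of fixed radius centred at a point where $r=\rho$ is small. Apply (7) with $dw=\rho^{-2}(\eta+\alpha)$ and $\mathcal G=\rho^{-2}F$. By Lemma 1 these equations form a family as above, and $\mathcal G(\cdot,0,0)=O(\rho)$ in every $C^k$. Also $\|\partial w\|_{C^1}=O(\rho^{\mu-2})$. Since $2<\mu<3$, we get $|\nabla^k(\eta+\alpha)|=O(\rho^\mu)$ uniformly on $\mathcal V$. The case $(e,\alpha)=0$ is (a).

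On the remaining compact part of $X'$, apply (7) with $dw=\alpha$ and $\mathcal G=F(e,\cdot)$. This is elliptic for small $\epsilon$ by (5). So $\mathcal V$ is bounded in every $C^k_\mu$. The topologies agree by the interpolation inequality $\|v\|_{C^k}^{k+1}\le K\|v\|_{C^0}\|v\|_{C^{k+1}}^k$, applied to $v=r^{-\mu}(\alpha-\alpha')$. $\square$

Define Banach spaces
$$Z=\{\alpha\in C^{1,\beta}_\mu(T^*X'):d\alpha=0\},$$
$$Y=\Big\{v\in C^{0,\beta}_\mu(X'):\int v\,\mathrm{vol}=0\text{ on each component of }X'\Big\}.$$

**Lemma 3.** *$F$ is a smooth map from a neighbourhood of $0$ in $W\times Z$ to $Y$.*

*Proof.* On an end put $w=r^{-\mu}D(\eta+\alpha)$, which lies in $C^{0,\beta}$ by Lemma 2(a). Then (6) reads
$$r^{-\mu}F=r^{3-\mu}p(e,r,\sigma)+b(e,r,\sigma,r^{\mu-2}w)\cdot w.$$
Positive powers of $r$ lie in the Banach algebra $C^{0,\beta}$. Composition with a smooth function is a smooth operation on this algebra, by Taylor's formula. The same reasoning applies on the compact part of $X'$. So $F$ is smooth into $C^{0,\beta}_\mu$.

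Now apply Stokes' theorem to $\operatorname{Im}\Omega$ and the homotopy $\iota_{se,s\alpha}$, on the part $r\ge\rho$ of a component of $X'$. The boundary $r=\rho$ sweeps out $m$-volume $O(\rho^{m-1})$. Letting $\rho\to0$ gives $\int F(e,\alpha)\,\mathrm{vol}=\int F(0,0)\,\mathrm{vol}=0$. $\square$

## 4. Two linear lemmas

Call a second-order operator $\tilde L$ on an end *asymptotic to $L$* if the $C^{0,\beta}$ norms of the coefficients of $\tilde L-L$ on $\{r<\rho\}$ tend to $0$ with $\rho$. Differentiating (6) and using Lemma 2(a) shows that $\psi(x_i)^{-m}P$ is asymptotic to $L$ on $S_i$.

**Lemma 4 (local count).** *Let $\tilde L$ be asymptotic to $L$, and let $\gamma<\gamma'$ lie outside $\mathcal D$. Then, for germs at $r=0$,*
$$\{u\in C^{2,\beta}_\gamma:\tilde Lu\in C^{0,\beta}_{\gamma'}\}=C^{2,\beta}_{\gamma'}\oplus\mathcal H.$$
*Here $\mathcal H$ consists of solutions of $\tilde Lu=0$. It has the same dimension as the span $\mathcal H_0$ of the homogeneous harmonic functions on $C'$ with degree in $(\gamma,\gamma')$.*

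*Proof.* Put $\varrho=r^\gamma+r^{\gamma'}$. We first show that on the whole cylinder $\mathbb R\times\Sigma$:

(i) $L:C^{2,\beta}_\gamma\to C^{0,\beta}_\gamma$ is invertible, and likewise for $\gamma'$;

(ii) $L:\varrho\,C^{2,\beta}\to\varrho\,C^{0,\beta}$ is onto, with kernel $\mathcal H_0$.

On an eigenspace of $\Delta_\Sigma$ we have $L=(\partial_t-\nu_+)(\partial_t-\nu_-)$, where $\nu_\pm\in\mathcal D$ and $\nu_+-\nu_-\ge m-2\ge1$. Each Fourier coefficient of a solution of $Lu=0$ is therefore a combination of $r^{\nu_+}$ and $r^{\nu_-}$. This gives the kernels in (i) and (ii).

For surjectivity, take the following fundamental solution of $\partial_t-\nu$:
$$k_\nu(t)=e^{\nu t}\mathbf 1_{t>0}\quad\text{if }\nu<\gamma,\qquad k_\nu(t)=-e^{\nu t}\mathbf 1_{t<0}\quad\text{if }\nu>\gamma.$$
For $\nu\in\mathcal D$ it is bounded by $e^{\gamma t-\tau|t|}$, where $\tau=\operatorname{dist}(\gamma,\mathcal D)>0$. Let $\Gamma(t)$ act on each eigenspace by $(k_{\nu_+}-k_{\nu_-})/(\nu_+-\nu_-)$. Its norm on $L^2(\Sigma)$ is at most $2e^{\gamma t-\tau|t|}$.

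For $v\in C^{0,\beta}_\gamma$, the convolution $u=\Gamma*v$ thus satisfies $\|u(t,\cdot)\|_{L^2(\Sigma)}\le Ke^{\gamma t}$. It solves $Lu=v$ on each eigenspace, hence as a distribution. Interior estimates give $u\in C^{2,\beta}_\gamma$, which proves (i). For (ii), use a cutoff to split $v$ into a part in $C^{0,\beta}_\gamma$ and a part in $C^{0,\beta}_{\gamma'}$, and apply (i).

Now cut off $\tilde L-L$ far down the end. This leaves the germ of $\tilde L$ unchanged, and makes $\tilde L$ an operator on the whole cylinder that is as close to $L$ in norm as we like. Invertibility is an open condition, and so is being onto with kernel of a given finite dimension. So (i) and (ii) hold for $\tilde L$, with a kernel $\mathcal H$ in (ii) of dimension $\dim\mathcal H_0$.

An element of $\mathcal H$ whose germ lies in $C^{2,\beta}_{\gamma'}$ lies in that space globally, so it vanishes by (i). Given a germ $u$ as in the statement, cut it off and extend it by zero. By (i), $\tilde Lu=\tilde Lu'$ for some $u'\in C^{2,\beta}_{\gamma'}$. Then $u-u'\in\mathcal H$. $\square$

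**Lemma 5 (global solvability).** *Let $\delta=-\frac14$. The kernel of $P:C^{2,\beta}_\delta(X')\to C^{0,\beta}_\delta(X')$ consists of the locally constant functions. Its image consists of the functions with integral zero on each component of $X'$.*

*Proof.* For $u\in C^{2,\beta}_\delta$ we have, on each component,
$$\int Pu\,\mathrm{vol}=0,\qquad\int u\,Pu\,\mathrm{vol}=-\int\psi^m|du|_g^2\,dV_g.\tag{8}$$
This is because the boundary terms at $r=\rho$ are $O(\rho^{2\delta+m-2})$, which tends to $0$. This gives the kernel and one inclusion for the image. It remains to show that $P$ has index $0$.

We have $Lr^\delta=\delta(\delta+m-2)r^\delta$, and the coefficient is negative. So there is a smooth compactly supported function $Q\ge0$, not identically zero on any component, such that
$$(P-Q)r^\delta\le-K^{-1}r^\delta\quad\text{on }X'$$
for some $K>0$. By (8), $P-Q$ is injective.

Given $v\in C^{0,\beta}_\delta$, solve $(P-Q)u_k=v$ on $\{r\ge1/k\}$ with zero boundary values. The maximum principle gives $|u_k|\le K\|v\|_{C^0_\delta}\,r^\delta$. By the Schauder estimates, a subsequence converges locally to a solution in $C^{2,\beta}_\delta$. So $P-Q$ is invertible. Multiplication by $Q$ is compact, so $P$ has index $0$. $\square$

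## 5. Proof of the theorem

**Step 1: the linear problem.** Let
$$E=\{u\in C^{2,\beta}_\delta(X'):Pu\in C^{0,\beta}_\mu\}.$$
Lemma 5 says that
$$P:E/\{\text{locally constant functions}\}\longrightarrow Y\quad\text{is bijective.}\tag{9}$$
Lemma 4, with $(\gamma,\gamma')=(\delta,\mu_i)$, says that $C^{2,\beta}_\mu$ has codimension $\sum_iN(C_i)$ in $E$.

On the ends, any $\alpha\in Z$ has the primitive $\int_{-\infty}^t\alpha(\partial_t)\,dt$, which lies in $C^{2,\beta}_\mu$. This has two consequences.

- The continuous map $\alpha\mapsto[\alpha]$ sends $Z$ into $I$. It is onto, since $Z$ contains all smooth compactly supported closed forms.
- The space $E_0=\{u:du\in Z\}$ consists of the functions that are locally constant on the ends, modulo $C^{2,\beta}_\mu$. So $E_0\subset E$, and $C^{2,\beta}_\mu$ has codimension $\sum_ib^0(\Sigma_i)$ in $E_0$.

**Step 2: the obstruction space.** By (5) and Lemma 3, the space $H_W=\{H_e|_{X'}:e\in W\}$ lies in $E$. We claim that $H_e|_{X'}\in E_0$ only if $e=0$.

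Suppose $H_e|_{X'}\in E_0$. Since $H_e(x_i)=0$, we have $H_e=O(r^\mu)$ on $S_i$, whose points are $r\sigma+O(r^{\mu-1})$. Divide by $r$ and let $r\to0$. This shows that the linear part of $H_e$ vanishes on $C_i$.

A function that vanishes on a Lagrangian has its Hamiltonian vector field tangent to it. So by (4), the constant vector $a_i$ is tangent to $C_i'$. Every line parallel to $a_i$ that meets $C_i$ and misses $0$ then lies in $C_i$. Taking the closure gives $C_i+\mathbb Ra_i=C_i$. As $C_i$ is singular exactly at $0$, we get $a_i=0$.

Now $H_e$ is the quadratic Hamiltonian of $\xi_i$ near $x_i$. Dividing by $r^2$ shows that it vanishes on $C_i$. Hence $\xi_i\in\mathfrak g_i\cap\mathfrak m_i=0$, which proves the claim.

We can therefore choose a subspace $O$ with
$$E=E_0\oplus H_W\oplus O,\tag{10}$$
and
$$\dim O=\sum_i\big(N(C_i)-b^0(\Sigma_i)\big)-\dim W=\sum_i\operatorname{s-ind}(C_i).$$
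We identify $O$ with $E/(E_0+H_W)$. This quotient is independent of all choices, as shown in §6.1.

**Step 3: the inverse function theorem.** Near $0$, define the smooth map
$$\Theta:W\times Z\times O\to I\times Y,\qquad\Theta(e,\alpha,w)=\big([\alpha],\,F(e,\alpha)+Pw\big).$$
By (5), its derivative at $0$ is
$$(e,\alpha,w)\mapsto\big([\alpha],\,\operatorname{div}(\alpha+dH_e+dw)\big).$$
The first component is onto $I$. Its kernel consists of the triples $(e,du,w)$ with $u\in E_0$. On this kernel the second component is $P(u+H_e+w)$, which is a bijection onto $Y$ by (9) and (10). So $d\Theta_0$ is invertible.

Hence $\Theta$ maps an open neighbourhood $\mathcal N$ of $0$ diffeomorphically onto a product $U\times Y_0$. Take $\mathcal N$ so small that $|e|+\|\alpha\|_{C^1_\mu}<\epsilon$ on it. Define smooth maps on $U$ by
$$\big(e(c),\alpha(c),\Phi(c)\big)=\Theta^{-1}(c,0).$$
They vanish at $c=0$. The map $c\mapsto(e(c),\alpha(c))$ is a homeomorphism from $\Phi^{-1}(0)$ onto
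$$\{(e,\alpha)\in W\times Z:F(e,\alpha)=0,\ (e,\alpha,0)\in\mathcal N\},$$
with inverse $(e,\alpha)\mapsto[\alpha]$.

These solutions are smooth by elliptic regularity. By Lemma 2(b) they form an open subset of $\mathcal V$, and their topology is that of $\mathcal M_X$. Since $\mathcal V$ is an open neighbourhood of $X$ in $\mathcal M_X$, the map $\Xi(c)=X_{e(c),\alpha(c)}$ has the required properties. $\blacksquare$

## 6. Complements

### 6.1 Intrinsic description of $O$ and $d\Phi_0$

Let $\mathcal S_i$ be the space of germs at $x_i$ of bounded solutions of $d(\psi^m*du)=0$ on $X'$. Call $u\in\mathcal S_i$ *geometric* if
$$u=u_0+H+O(r^{2+\epsilon})\quad\text{for some }\epsilon>0,$$
where $u_0$ is locally constant and $H$ is a smooth function on $M$ whose Hamiltonian flow takes the frames at $x_i$ to frames, to first order. Then
$$O=E/(E_0+H_W)\cong\bigoplus_i\mathcal S_i/\{\text{geometric germs}\}.$$

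*Proof.* By the Schauder estimates, elements of $\mathcal S_i$ are germs of elements of $E$. This gives a map $\bigoplus_i\mathcal S_i\to O$.

By Lemma 4, each class in $O$ is represented near $x_i$ by a solution $u=O(r^{-1/4})$ of $Pu=0$. We have $Pr^{-1/2}<0$ on some set $\{r\le\rho\}$. The maximum principle gives $|u|\le\max_{r=\rho}|u|+sr^{-1/2}$ there, for every $s>0$. So $u$ is bounded, and the map is onto.

Its kernel consists of geometric germs, by (4). Conversely, any $H$ as above equals $\text{const}+H_e+q+O(|z|^3)$ near $x_i$, where $q$ is the quadratic Hamiltonian of an element of $\mathfrak g_i$. This $q$ vanishes on $C_i$, so it is $O(r^\mu)$ on $X'$. A geometric germ therefore differs from a germ in $E_0+H_W$ by one in $E$ of size $O(r^{2+\epsilon})$, where we may assume $2+\epsilon<\mu$. That difference lies in $C^{2,\beta}_\mu$ by the Schauder estimates and Lemma 4. $\square$

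Now differentiate $\Theta(e(c),\alpha(c),\Phi(c))=(c,0)$ at $0$ in a direction $c$, obtaining $(\dot e,\dot\alpha,w)$ with $w=d\Phi_0(c)$. The form $\dot\alpha+dH_{\dot e}+dw$ is closed, has zero divergence, represents $c$, and has bounded primitives near the $x_i$. By Lemma 5 it is the only such form. So *$d\Phi_0(c)$ is the class in $O$ of the local primitives of the harmonic representative of $c$.*

### 6.2 The choice of rate does not matter

Let $\mu'>\mu$ be admissible. On an end write $\eta=dA$ with $A\in C^{2,\beta}_\mu$. By (6), the equation $F(0,0)=0$ reads
$$b(0,r,\sigma,r^{-2}D\eta)\cdot D\,dA=-r^3p(0,r,\sigma)\in C^{0,\beta}_{\mu'}.$$
Regard the left side as a linear operator applied to $A$. Up to a constant factor it is asymptotic to $L$. As $[\mu,\mu']$ misses $\mathcal D$, Lemma 4 gives $A\in C^{2,\beta}_{\mu'}$.

So $X$, and likewise every member of $\mathcal M_X$, satisfies (1) for every admissible rate. The proof above therefore applies whichever admissible rates are used to define $\mathcal M_X$.

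### 6.3 Families

The same proof gives Joyce's theorem for families [9, Theorem 7.9].

*Let $(J^s,\omega^s,\Omega^s)$, $s\in T\subset\mathbb R^d$, be a smooth deformation of the almost Calabi–Yau structure. Suppose $[\omega^s]$ vanishes on $H_2(X;\mathbb R)$ and $\operatorname{Im}\Omega^s$ has integral zero on each component of $X'$. Then $\Phi$ extends to a smooth map $\Phi^T$ from a neighbourhood of $(0,0)$ in $T\times U$ to $O$. Moreover $\Xi$ extends to a homeomorphism, over $T$, from $(\Phi^T)^{-1}(0)$ onto an open neighbourhood of $(0,X)$ in the moduli space of pairs $(s,\hat X)$.*

For connected $X'$ these are exactly Joyce's hypotheses.

*Proof.* The set $X$ is compact and locally contractible, so it is a retract of a neighbourhood in $M$ [7, Theorem A.7]. On a smaller neighbourhood, which we take to be a compact manifold with boundary, the retraction is homotopic in $M$ to the inclusion. Hence $\omega^s-\omega$ is exact there, with a primitive that is smooth in $s$ and zero at $s=0$.

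For small $s$, Moser's argument gives embeddings $\chi_s$ of a neighbourhood of $X$ with $\chi_0=\mathrm{id}$ and $\chi_s^*\omega^s=\omega$. Pulling back by $\chi_s$, we may assume that $\omega^s=\omega$ near $X$.

In §2.3, choose frames $B_i(s,a)$ for the structure with parameter $s$. This gives maps $\varphi_{s,e}$, and the maps $\varphi_{s,e}\circ\Psi$ form a chart as in [9, §7.1]. Formula (3) holds for $\varphi_{s,e}^*\Omega^s$. So Lemmas 1–3 hold with $(s,e)$ in place of $e$, the Stokes argument now giving $\int F\,\mathrm{vol}=\int\operatorname{Im}\Omega^s=0$ on each component. Apply Step 3 with $s$ as a parameter. $\square$
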